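\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Tsirelson's theorem about triple points via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tsirelson proved in 1997 that the harmonic measures of three disjoint domains
in $\R^{n+1}$ cannot be mutually absolutely continuous on a set of positive
harmonic measure. His proof uses the theory of filtrations, and the later
analytic proof of Tolsa and Volberg uses blowups of Green functions.
We derive the theorem from one application of the maximum principle to the
union of a domain and a small translate of it. The argument is the same in
all dimensions and needs neither boundedness nor regularity of the domains.
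\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following theorem of Tsirelson
\cite{Tsirelson}, which settled a conjecture of Bishop \cite{Bishop} and a
problem of Eremenko, Fuglede and Sodin \cite{EFS2}.

\begin{theorem}[\cite{Tsirelson}]\label{teo}
For $n\geq1$, let $\omega_1,\omega_2,\omega_3$ be the harmonic measures of three
pairwise disjoint domains $\Omega_1,\Omega_2,\Omega_3$ in $\R^{n+1}$. If these
measures are mutually absolutely continuous on a set
$E\subset\partial\Omega_1\cap\partial\Omega_2\cap\partial\Omega_3$, then
$\omega_1(E)=\omega_2(E)=\omega_3(E)=0$.
\end{theorem}

In the plane the result goes back to Bishop \cite{Bishop} and to Eremenko,
Fuglede and Sodin \cite{EFS1}. In higher dimensions Bishop obtained it with
eleven domains in place of three, and with five in $\R^3$.

Tsirelson deduced the general case from his study of Brownian filtrations and
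Walsh's Brownian motion. That theory was simplified and extended by Barlow,
\'Emery, Knight, Song and Yor \cite{BEKSY}. The first analytic proof is due to
Tolsa and Volberg \cite{TV}. They rescale two Green functions along a sequence
of doubling balls and obtain in the limit a nonzero harmonic function which
vanishes on a set of positive volume. This takes Bourgain's estimate, a
comparison between Green function and harmonic measure, Caccioppoli's inequality
and the Rellich--Kondrachov theorem, together with further arguments for
irregular domains and for the plane. Their blowup was later combined with Riesz
transform methods in \cite{AMTV} to show that mutual absolute continuity of two
such harmonic measures forces rectifiability. None of these tools is needed below.

We will actually produce Borel sets $F_1,F_2,F_3$ such that
\begin{equation}\label{eqcover}
F_1\cup F_2\cup F_3=\R^{n+1}\qquad\text{and}\qquad
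\omega_i(F_i)=0\quad\text{for } i=1,2,3.
\end{equation}
This gives Theorem \ref{teo}, because by mutual absolute continuity each
$E\cap F_i$ is then null for all three measures. It also gives Tsirelson's own
formulation $\omega_1\wedge\omega_2\wedge\omega_3=0$, since a positive measure
lying below every $\omega_i$ vanishes on every $F_i$.

The covering \eqref{eqcover} comes from an estimate for a single domain. On
average with respect to harmonic measure, the complement of a domain fills
asymptotically at most half of a small ball.

\begin{theorem}\label{teohalf}
Let $\Omega\subset\R^{n+1}$ be a domain, with non-polar complement if $n=1$, and
let $\omega^p$ be its harmonic measure with pole at $p\in\Omega$. Then
$$\limsup_{r\to0}\int\frac{|B(\xi,r)\setminus\Omega|}{|B(\xi,r)|}\,
d\omega^p(\xi)\leq\frac12.$$
\end{theorem}

Equality holds for a half-space. We are not aware of an earlier statement of
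this estimate. Its relevance is that, among three disjoint domains, there is
always one whose complement fills at least two thirds of a given ball.

\section{Preliminary discussion}

A domain is a nonempty connected open set, $B(x,r)$ is an open ball, and $|A|$
is the Lebesgue measure of $A$. We write $\partial^\infty U$ for the boundary of
an open set $U$ in $\R^{n+1}\cup\{\infty\}$. Harmonic measure is the one given
by Perron's method. We regard it as a measure on $\R^{n+1}$ carried by
$\partial\Omega$, discarding a possible mass at infinity.

Let $\Omega$ be as in Theorem \ref{teohalf}. We use three textbook facts, for
which see \cite[Chapters 1, 3 and 6]{AG}.

\smallskip
\noindent\emph{The maximum principle.} If $w$ is subharmonic in an open set $U$
and $\limsup_{x\to\xi}w(x)\leq c$ for all $\xi\in\partial^\infty U$, then
$w\leq c$ in $U$.

\smallskip
\noindent\emph{Harnack's inequality.} For $p,q\in\Omega$ we have
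$\omega^q\leq C(p,q)\,\omega^p$. Also, for fixed $p$ and small $r$,
\begin{equation}\label{eqharnack}
\omega^{p+h}\geq c_r\,\omega^p\quad\text{for $|h|<r$,}\qquad
\text{where $c_r\to1$ as $r\to0$.}
\end{equation}

\smallskip
\noindent\emph{Perron's formula.} For a Borel set $A\subset\partial\Omega$, let
$\LL(A)$ be the family of subharmonic functions $u:\Omega\to[0,1]$ which tend to
$0$ at every point of $\partial^\infty\Omega\setminus A$. Then
\begin{equation}\label{eqperron}
\omega^p(A)=\sup\{u(p):u\in\LL(A)\}.
\end{equation}
(The functions in $\LL(A)$ are the positive parts of the usual lower functions
for $\chi_A$.)

\smallskip
We always extend $u\in\LL(A)$ by zero outside $\Omega$. The extension tends to
$0$ at infinity and at every point outside $\Omega\cup A$. At the latter points
it trivially satisfies the sub-mean value inequality, being nonnegative. Hence
\begin{equation}\label{eqext}
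\text{each $u\in\LL(A)$ is subharmonic in every open set disjoint from $A$.}
\end{equation}

The following picture motivates the proof of Theorem \ref{teohalf}, although it
plays no formal role. Let $X$ be a Brownian motion started at $p$ in a bounded
domain $\Omega$, and follow $X$ and $X+h$ together. Harmonic measure lives on a
set of zero volume, so for almost every $h$ the two paths almost surely leave
$\Omega$ at different times. When the first one leaves, the second is still
inside. Therefore $\omega^p(\Omega-h)+\omega^{p+h}(\Omega+h)\geq1$. For small $h$
the two poles are nearly the same, and averaging over $h$ gives the constant $1/2$.

The idea of coupling a process with a nearby copy of itself is central in
\cite{Tsirelson}, where the two copies are driven by different, strongly
correlated noises. Here the copy is a plain translate (the familiar synchronous
coupling), and this is why the comparison reduces to the maximum principle.
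Counting the volumes of the three domains in a small ball is also a step in
\cite{TV}. There it serves to bound the rescaled Green functions and to find
zeros of their limit, whereas here it finishes the proof.

\section{Proof of Tsirelson's theorem}

\subsection{Preliminary lemmas}

In this subsection and the next, $\Omega$ is as in Theorem \ref{teohalf}. Both
lemmas are known, and we include their short proofs. The first is the classical
zero-one law for harmonic measure.

\begin{lemma}\label{lemzero}
Let $A\subset\partial\Omega$ be a Borel set and let $0<c<1$. If
$\omega^p(A)\leq c$ for all $p\in\Omega$ in some neighborhood of $A$, then
$\omega^p(A)=0$ for all $p\in\Omega$.
\end{lemma}

\begin{proof}
Let $u\in\LL(A)$. By \eqref{eqperron}, $u\leq c$ near $A$, and $u$ tends to $0$
on the rest of $\partial^\infty\Omega$. So $u\leq c$ in $\Omega$, and thus
$u/c\in\LL(A)$. Now \eqref{eqperron} gives $\omega^p(A)\leq c\,\omega^p(A)$ for
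every $p\in\Omega$.
\end{proof}

The second says that harmonic measure is singular with respect to volume. This
is due to \O ksendal in the plane (see \cite{Oksendal}), and in all dimensions it
is a weak form of Bourgain's dimension estimate \cite{Bourgain}. A standard
density point argument suffices.

\begin{lemma}\label{lemsing}
There is a Borel set $N\subset\partial\Omega$ with $|N|=0$ and
$\omega^p(\partial\Omega\setminus N)=0$ for all $p\in\Omega$.
\end{lemma}

\begin{proof}
For $k\geq1$ consider the closed set
$$D_k=\bigl\{\xi\in\partial\Omega:\ |B(\xi,r)\cap\Omega|\leq2^{-n-2}\,|B(\xi,r)|
\ \text{ for all } 0<r\leq1/k\bigr\}.$$
By Lebesgue's density theorem, $N=\partial\Omega\setminus\bigcup_kD_k$ has zero
volume. Suppose that $p\in\Omega$ and $\rho=\dist(p,D_k)\leq1/(2k)$, and take
$\xi\in D_k$ with $|p-\xi|=\rho$. By \eqref{eqext}, every $u\in\LL(D_k)$ is
subharmonic in $B(p,\rho)$, and so
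$$u(p)\leq\frac1{|B(p,\rho)|}\int_{B(p,\rho)}u\,dx
\leq\frac{|B(\xi,2\rho)\cap\Omega|}{|B(p,\rho)|}\leq\frac12.$$
Thus $\omega^p(D_k)\leq1/2$ for $p$ near $D_k$, and $D_k$ has zero harmonic
measure by Lemma \ref{lemzero}.
\end{proof}

\subsection{Proof of Theorem \ref{teohalf}}

Take $N$ from Lemma \ref{lemsing}, and for $h\in\R^{n+1}$ put
$$A_h=\{\xi\in N:\ \xi+h\notin\Omega\cup N\}.$$
We claim that
\begin{equation}\label{eqkey}
\omega^p(A_h)+\omega^{p+h}(A_{-h})\leq1\qquad\text{whenever } p,\,p+h\in\Omega.
\end{equation}
Let $u\in\LL(A_h)$ and $v\in\LL(A_{-h})$. The open set $U=\Omega\cup(\Omega-h)$ is
disjoint from $A_h$, and $U+h$ is disjoint from $A_{-h}$. So, by \eqref{eqext},
$$w(x)=u(x)+v(x+h)$$
is subharmonic in $U$. Let $\xi\in\partial U$, so that neither $\xi$ nor $\xi+h$
is in $\Omega$. If $\xi\notin A_h$, then $u(x)\to0$ as $x\to\xi$. If $\xi\in A_h$,
then $\xi+h\notin N$, and hence $v(x+h)\to0$ as $x\to\xi$. At infinity both terms
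tend to $0$. Since each term is at most $1$, the maximum principle yields
$w(p)\leq1$. Taking suprema over $u$ and $v$ proves \eqref{eqkey}.

For small $r$ and $|h|<r$, \eqref{eqkey} and \eqref{eqharnack} give
\begin{equation}\label{eqkey2}
\omega^p(A_h)+c_r\,\omega^p(A_{-h})\leq1.
\end{equation}
By Fubini's theorem and the two properties of $N$, for either choice of sign,
\begin{align*}
\frac1{|B(0,r)|}\int_{B(0,r)}\omega^p(A_{\pm h})\,dh
&=\int_N\frac{|B(\xi,r)\setminus(\Omega\cup N)|}{|B(\xi,r)|}\,d\omega^p(\xi)\\
&=\int\frac{|B(\xi,r)\setminus\Omega|}{|B(\xi,r)|}\,d\omega^p(\xi).
\end{align*}
Averaging \eqref{eqkey2} over $h\in B(0,r)$ shows that the last integral is at
most $1/(1+c_r)$, which tends to $1/2$ as $r\to0$. \qed

\subsection{Proof of Theorem \ref{teo}}

The complement of each $\Omega_i$ contains a ball, so the preceding results apply
to $\Omega_i$. Write $\omega_i^p$ for its harmonic measure with pole at $p$, and
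set $\lambda=\omega_1+\omega_2+\omega_3$. The functions
$$f_{i,r}(x)=\frac{|B(x,r)\setminus\Omega_i|}{|B(x,r)|}$$
take values in $[0,1]$, and $f_{1,r}+f_{2,r}+f_{3,r}\geq2$ because the domains are
disjoint. Choose $r_k\to0$ so that, for each $i$, the sequence $f_{i,r_k}$
converges weakly in $L^2(\lambda)$ to a Borel function $f_i$. After redefining the
limits on a $\lambda$-null set, we have $f_i\geq0$ and $f_1+f_2+f_3\geq2$
everywhere. Thus the sets $F_i=\{f_i\geq2/3\}$ cover $\R^{n+1}$.

For every $p\in\Omega_i$, Harnack's inequality shows that $\omega_i^p$ has a
bounded density with respect to $\lambda$. Hence, by weak convergence and
Theorem \ref{teohalf},
$$\frac23\,\omega_i^p(F_i)\leq\int f_i\,d\omega_i^p
=\lim_{k\to\infty}\int f_{i,r_k}\,d\omega_i^p\leq\frac12.$$
So $\omega_i^p(F_i)\leq3/4$ for all $p\in\Omega_i$, and Lemma \ref{lemzero},
applied to $F_i\cap\partial\Omega_i$, gives $\omega_i(F_i)=0$. This proves
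\eqref{eqcover}, and with it the theorem. \qed

\subsection{The case of overlapping domains}

Disjointness was used only to count volumes. Suppose that
$\Omega_1,\ldots,\Omega_m$ are domains as in Theorem \ref{teohalf}, that no point
lies in more than $\ell$ of them, and that $m>2\ell$. Then
$\sum_if_{i,r}\geq m-\ell$. The preceding argument, with
$F_i=\{f_i\geq1-\ell/m\}$, gives $\omega_i^p(F_i)\leq m/(2m-2\ell)<1$, and therefore
$\omega_1\wedge\cdots\wedge\omega_m=0$. Two opposite half-spaces, each repeated
$\ell$ times, show that the condition $m>2\ell$ is sharp.

\end{document}
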